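\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\HS{\mathrm{HS}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\eps{\varepsilon}

\title[A Faber--Krahn inequality for sums of eigenvalues]{A Faber--Krahn inequality for sums of eigenvalues of wavelet localisation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Cauchy wavelet and every $K\ge1$, we prove that pseudohyperbolic discs are the only sets of given hyperbolic measure which maximise the sum of the first $K$ eigenvalues of the wavelet localisation operator. The case $K=1$ is the Faber--Krahn inequality of Ramos and Tilli. We also prove a stability estimate with the optimal exponent. It is uniform as the order of the wavelet tends to infinity, and thereby settles the uniqueness question for the analogous problem in the Fock space.

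The proof rests on an inequality between Toeplitz eigenvalues on two consecutive weighted Bergman spaces, combined with a discrete maximum principle. No isoperimetric inequality is used.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to determine the sets on which an orthonormal system of signals can best concentrate its wavelet transforms.

Let $H^2(\bC^+)$ be the Hardy space of the upper half plane, viewed as the space of $f\in L^2(\bR)$ whose unitary Fourier transform vanishes on $(-\infty,0)$. For $\beta>0$, the \emph{Cauchy wavelet} $\psi_\beta$ and the associated transform are given by
\[
\widehat{\psi_\beta}(\xi)=c_\beta\,1_{(0,\infty)}(\xi)\,\xi^\beta e^{-\xi},\qquad
W_\beta f(x+iy)=\frac1{\sqrt y}\int_\bR f(t)\,\overline{\psi_\beta\Big(\frac{t-x}{y}\Big)}\,dt .
\]
We choose $c_\beta>0$ so that $W_\beta$ is an isometry from $H^2(\bC^+)$ into $L^2(\bC^+,\nu)$, where $d\nu=y^{-2}dx\,dy$ is the hyperbolic measure. If $0<\nu(\Delta)<\infty$, the \emph{localisation operator} $W_\beta^*1_\Delta W_\beta$ of Daubechies and Paul \cite{DP} is positive and of trace class. Its eigenvalues $\lambda_1(\Delta)\ge\lambda_2(\Delta)\ge\cdots$ satisfy, by Ky Fan's principle,
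\[
\sum_{j=1}^K\lambda_j(\Delta)=\max\Big\{\sum_{j=1}^K\int_\Delta|W_\beta f_j|^2\,d\nu\colon f_1,\dots,f_K\in H^2(\bC^+)\text{ orthonormal}\Big\}.
\]

Answering a question from \cite{AD}, Ramos and Tilli \cite{RT} showed that pseudohyperbolic discs are the only maximisers of $\lambda_1(\Delta)$ when $\nu(\Delta)$ is prescribed. Their proof follows the level set method of Nicola and Tilli \cite{NT}; see also Kulikov \cite{Ku} and Frank \cite{Fr}. A sharp stability version was then obtained by G\'omez, Kalaj, Melentijevi\'c and Ramos \cite{GKMR}, after the Euclidean result of \cite{GGRT}. The set inequalities in these works all concern the first eigenvalue.

Sums of eigenvalues have been studied in the Fock space, that is, for the short-time Fourier transform with Gaussian window. There, Nicola, Riccardi and Tilli proved that discs are optimal among radial sets \cite{NRT1}. They also proved that maximisers exist, in a general framework of abstract wavelet transforms \cite{NRT2}. Abreu \cite{Ab1} deduced the optimality of Euclidean discs among all sets from a majorisation theorem of De Palma \cite{DeP}, and then proved the spherical analogue \cite{Ab2}. Uniqueness of the maximisers is left open in \cite{NRT2,Ab1,Ab2}; a perturbative result for two eigenvalues is in \cite{Zh}. In the hyperbolic setting, to our knowledge, the inequality itself was open for $K\ge2$. Our main result is the following, where $(a)_j=a(a+1)\cdots(a+j-1)$.

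\begin{theorem}\label{thm:main}
Let $\beta>0$ and $K\ge1$. Let $\Delta\subset\bC^+$ be measurable with $\nu(\Delta)=4\pi s\in(0,\infty)$, and let $\Delta^*$ be a pseudohyperbolic disc of the same measure. Then
\begin{equation}\label{eq:main}
\sum_{j=1}^K\lambda_j(\Delta)\le\sum_{j=1}^K\lambda_j(\Delta^*)
=K-\sum_{j=0}^{K-1}(K-j)\frac{(2\beta)_j}{j!}\frac{s^j}{(1+s)^{2\beta+j}} .
\end{equation}
Equality holds if and only if $\Delta$ is a pseudohyperbolic disc, up to a null set.
\end{theorem}

Since $\Delta$ and $\Delta^*$ give operators with the same trace, the theorem says that the spectrum of the disc majorises that of $\Delta$. For the same reason, no comparison can hold eigenvalue by eigenvalue. The equality case comes from a quantitative statement.

\begin{theorem}\label{thm:stab}
Given $K\ge1$ and $\Lambda>1$, there is $c=c(K,\Lambda)>0$ with the following property. Suppose that $\beta\ge\Lambda^{-1}$ and $\Lambda^{-1}\le\beta\nu(\Delta)\le\Lambda$, and let $f_1,\dots,f_K\in H^2(\bC^+)$ be orthonormal. Then there is a pseudohyperbolic disc $\Delta^*$, with $\nu(\Delta^*)=\nu(\Delta)$ and hyperbolic centre $x+iy$, such that
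\[
\sum_{j=1}^K\int_\Delta|W_\beta f_j|^2\,d\nu\le\sum_{j=1}^K\lambda_j(\Delta^*)
-c\,\frac{\|1_\Delta-1_{\Delta^*}\|_{L^1(\nu)}^2}{\nu(\Delta)^2}-c\,\|P-P_{*}\|_{\HS}^2 .
\]
Here $P$ and $P_*$ are the orthogonal projections onto the spans of $f_1,\dots,f_K$ and of $\psi_{\beta+j}((\cdot-x)/y)$, $0\le j<K$, respectively. The exponent $2$ in the term measuring the distance from $\Delta$ to $\Delta^*$ cannot be lowered.
\end{theorem}

Every pair $(\beta,\Delta)$ is covered by some $\Lambda$. As $\beta$ is not bounded from above, we can also let $\beta\to\infty$, and this gives uniqueness and stability in the Fock space (Theorem \ref{thm:fock}).

Let us describe the proof. We regard the sum $S_n(m)$ of the first $n$ eigenvalues of a fixed set as a function of both $n$ and $m=2\beta$, and show that
\begin{equation}\label{eq:key-intro}
(m+1+n)\,S_n(m)\le n\,S_{n+1}(m)+m\,S_n(m+1),
\end{equation}
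with equality for discs. A maximum principle in the variables $(n,m)$ then yields \eqref{eq:main}. The remainder in \eqref{eq:key-intro} controls three nonnegative terms, and their smallness forces the leading eigenspace to be close to that of a disc.

The idea of raising the weight one step at a time goes back to the work of Lieb and Solovej \cite{LS} on the sphere, and is used in \cite{Ab2}. Evolution inequalities for partial sums of eigenvalues were used in the Euclidean case by De Palma, Trevisan and Giovannetti \cite{DTG}. On the sphere, consecutive weights are linked by a sum of two positive terms. In the hyperbolic case they are linked by a difference, see \eqref{eq:diff}, and this is the difficulty resolved by Proposition \ref{prop:key}.

Section 2 transfers the problem to the unit disc. Section 3 restates the theorems there and proves the inequality, and Section 4 deals with equality and stability. Section 5 contains the applications to the Fock space, Schatten norms, general weights and mixed states.

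\section{Notation and preliminary reductions}

\subsection{Bergman spaces and Toeplitz operators}
On the unit disc $\bD$ we use the measures
\[
d\mu=\frac{dA(z)}{\pi(1-|z|^2)^2},\qquad \mu_m=m\mu\quad(m>0),
\]
where $dA$ is Lebesgue measure. Let $H_m$ be the space of holomorphic functions on $\bD$ with
\[
\|f\|_m^2=\int_\bD|f|^2(1-|z|^2)^{m+1}\,d\mu_m<\infty .
\]
The monomials form an orthogonal basis, with $\|z^j\|_m^2=j!/(m+1)_j$. We write $e_j=z^j/\|z^j\|_m$. The reproducing kernel is $(1-\bar wz)^{-m-1}$.

For $\Omega\subset\bD$, the Toeplitz operator $T_\Omega=T_{\Omega,m}$ on $H_m$ is defined by
\[
\langle T_\Omega f,f\rangle_m=\int_\Omega|f|^2(1-|z|^2)^{m+1}\,d\mu_m .
\]
It satisfies $0\le T_\Omega\le I$, it is injective if $\mu(\Omega)>0$, and
\begin{equation}\label{eq:traces}
\Tr T_\Omega=\mu_m(\Omega),\qquad
\Tr(T_ET_F)=\int_E\int_F\Big(1-\Big|\frac{z-w}{1-\bar wz}\Big|^2\Big)^{m+1}d\mu_m(z)\,d\mu_m(w).
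\end{equation}
When $\mu(\Omega)<\infty$, we denote its eigenvalues by $\lambda_1(m)\ge\lambda_2(m)\ge\cdots$, and put $S_n(m)=\lambda_1(m)+\dots+\lambda_n(m)$, with $S_0=0$. We drop $m$ when it is fixed.

If $\phi$ is an automorphism of $\bD$, the map $f\mapsto(f\circ\phi)(\phi')^{(m+1)/2}$ is unitary on $H_m$. It intertwines $T_\Omega$ with $T_{\phi^{-1}(\Omega)}$, and multiplication by $z$ with multiplication by $\phi$. In particular the eigenvalues are M\"obius invariant. From now on, discs in $\bD$ and their centres are understood in the hyperbolic sense.

\subsection{The Bergman transform}
By Plancherel's theorem,
\[
W_\beta f(x+iy)=c_\beta\,y^{\beta+1/2}F(x+iy),\qquad F(\omega)=\int_0^\infty\widehat f(\xi)\,\xi^\beta e^{i\omega\xi}\,d\xi .
\]
Set $m=2\beta$ and $z=\frac{\omega-i}{\omega+i}$. A constant multiple of the map sending $f$ to $(\omega+i)^{m+1}F(\omega)$, read as a function of $z$, is unitary from $H^2(\bC^+)$ onto $H_m$; see \cite[Section 2]{RT}. It carries $W_\beta^*1_\Delta W_\beta$ to $T_\Omega$, where $\Omega$ is the image of $\Delta$ and $\nu(\Delta)=4\pi\mu(\Omega)$. Moreover, $F$ vanishes to order at least $K$ at $x+iy$ exactly when $f$ is orthogonal to $\psi_{\beta+j}((\cdot-x)/y)$ for $0\le j<K$.

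\subsection{Two consecutive weights}
The inclusion $H_m\subset H_{m+1}$ is compact and has norm one. Let $G\colon H_{m+1}\to H_m$ be its adjoint, so that
\[
\langle Gg,f\rangle_m=\langle g,f\rangle_{m+1},\qquad Gz^j=\frac{m+1}{m+1+j}\,z^j .
\]
Let $M$ be multiplication by $z$ on $H_{m+1}$.

\begin{lemma}
Let $f\in H_m$, $g\in H_{m+1}$, $z_0\in\bD$, and let $q$ be a polynomial. For every measurable $\Omega\subset\bD$, including $\Omega=\bD$,
\begin{equation}\label{eq:diff}
\langle T_{\Omega,m}f,f\rangle_m-\langle T_{\Omega,m}(zf),zf\rangle_m=\frac m{m+1}\langle T_{\Omega,m+1}f,f\rangle_{m+1}.
\end{equation}
Furthermore,
\begin{gather}
\|g\|_{m+1}^2-\|M^*g\|_{m+1}^2=\|Gg\|_m^2,\label{eq:dual}\\
(m+1)\langle zf,q\rangle_m=\langle f,q'\rangle_{m+1},\label{eq:deriv}\\
\sqrt{m+1}\,\|(z-z_0)f\|_m\ge(1-|z_0|)\|f\|_m.\label{eq:below}
\end{gather}
\end{lemma}

\begin{proof}
The first identity follows from $|f|^2-|zf|^2=(1-|z|^2)|f|^2$. The next two are checked on monomials: for instance, \eqref{eq:dual} reads $1-\frac j{m+1+j}=\frac{m+1}{m+1+j}$. For $z_0=0$, \eqref{eq:below} holds because $\|z^{j+1}\|_m^2/\|z^j\|_m^2=\frac{j+1}{m+1+j}\ge\frac1{m+1}$. The general case follows from M\"obius invariance and $|z-z_0|\ge(1-|z_0|)\big|\frac{z-z_0}{1-\bar z_0z}\big|$.
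\end{proof}

\subsection{The spectrum of a disc}\label{sec:disc}
Let $D_s=\{|z|^2<s/(1+s)\}$, so that $\mu(D_s)=s$. We mark the quantities attached to $D_s$ with a star. The operator $T_{D_s}$ is diagonal in the basis $(e_j)$, and integration by parts shows that the eigenvalue of $e_j$ is
\[
\lambda_{j+1}^*=\frac{(m)_{j+1}}{j!}\int_0^{s/(1+s)}r^j(1-r)^{m-1}\,dr=\sum_{i>j}\pi_i,\qquad
\pi_i=\frac{(m)_i}{i!}\frac{s^i}{(1+s)^{m+i}} .
\]
The numbers $\pi_i$ form the law of a negative binomial variable $N$, with mean $ms$ and variance $ms(1+s)$. Thus
\begin{equation}\label{eq:disc}
\lambda_n^*-\lambda_{n+1}^*=\pi_n,\qquad S_n^*=\bE\min(N,n),
\end{equation}
which gives the formula in \eqref{eq:main}. Taking $f=z^j$ in \eqref{eq:diff}, we find
\[
m\lambda^*_{j+1}(m+1)=(m+1+j)\lambda^*_{j+1}(m)-(j+1)\lambda^*_{j+2}(m).
\]
Summing over $0\le j<n$,
\begin{equation}\label{eq:disc-rec}
mS_n^*(m+1)=(m+1)S_n^*(m)-n\lambda_{n+1}^*(m).
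\end{equation}

For a disc $B$ with centre $z_0$, let $P_B$ project onto the first $K$ eigenfunctions of $T_B$. Its range is the orthogonal complement of $(z-z_0)^KH_m$. If $z_0=0$, then
\begin{equation}\label{eq:U}
\Tr(P_BT_E)=\int_EU\Big(\frac{m|z|^2}{1-|z|^2}\Big)\,d\mu_m(z),
\end{equation}
where the integrand is $(1-|z|^2)^{m+1}\sum_{j<K}|e_j(z)|^2$. The argument of $U$ is the $\mu_m$-measure of the centred disc through $z$, and differentiation gives
\begin{equation}\label{eq:Uprime}
-U'(v)=\frac{(m+1)_K}{m^K(K-1)!}\,v^{K-1}\Big(1+\frac vm\Big)^{-m-K-1}.
\end{equation}

\section{The main inequality}

\subsection{The statement on Bergman spaces}
By Section 2, Theorems \ref{thm:main} and \ref{thm:stab} are contained in the next result and in Remark \ref{rem:sharp}.

\begin{theorem}\label{thm:bergman}
Let $m>0$, $K\ge1$ and $\mu(\Omega)=s\in(0,\infty)$.
\begin{enumerate}
\item[(i)] We have $S_K(m)\le S_K^*(m)$.
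\item[(ii)] Suppose that
\begin{equation}\label{eq:range}
m\ge\Lambda^{-1},\qquad\Lambda^{-1}\le ms\le\Lambda .
\end{equation}
For every orthogonal projection $P$ of rank $K$ in $H_m$, there is a disc $B$ with $\mu(B)=s$ such that
\[
\mu_m(\Omega\sd B)^2+\|P-P_B\|_{\HS}^2\le C(K,\Lambda)\big(S_K^*(m)-\Tr(PT_\Omega)\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Raising the weight}
In view of \eqref{eq:disc-rec}, we associate with $\Omega$ the defect
\[
\sigma(n,m)=mS_n(m+1)-(m+1)S_n(m)+n\lambda_{n+1}(m).
\]
Inequality \eqref{eq:key-intro} says that $\sigma\ge0$. We shall prove this with a remainder, for which some notation is needed.

Fix $n\ge1$ and $m>0$. Let $f_1,f_2,\dots$ be orthonormal eigenfunctions of $T=T_{\Omega,m}$, ordered as the eigenvalues, and let $P$ project onto $V=\operatorname{span}(f_1,\dots,f_n)$. Put
\[
t=\lambda_{n+1}(m)>0,\qquad X=T-tI,\qquad \mathcal X[f]=\langle Xf,f\rangle_m .
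\]
We regard $\mathcal X$ as a quadratic form in the \emph{larger} space $H_{m+1}$, with domain $H_m$.

Since $T$ is compact, it is within $t/2$ in norm of its compression to the polynomials of some fixed degree. Hence $\langle Tf,f\rangle_m\le\frac t2\|f\|_m^2+C\|f\|_{m+1}^2$ for some $C$, and the form $C\|f\|_{m+1}^2-\mathcal X[f]$ is equivalent to $\|f\|_m^2$. As the inclusion $H_m\subset H_{m+1}$ is compact with dense range, the spectral theorem provides an orthonormal basis $(g_j)_{j\ge1}$ of $H_{m+1}$, with $g_j\in H_m$, and real numbers $\ell_1\ge\ell_2\ge\cdots$, such that
\[
\mathcal X[f]=\sum_j\ell_j|\langle f,g_j\rangle_{m+1}|^2\qquad(f\in H_m).
\]
On $V$ we have $\mathcal X[f]\ge(\lambda_n-t)\|f\|_{m+1}^2$, while $\mathcal X\le0$ on a subspace of $H_m$ of codimension $n$. The min-max principle therefore gives
\begin{equation}\label{eq:ell}
\ell_n\ge\lambda_n-\lambda_{n+1}\ge0\ge\ell_{n+1}.
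\end{equation}
Let $Q$ be the orthogonal projection of $H_{m+1}$ onto $W=\operatorname{span}(g_1,\dots,g_n)$. Define an operator $Z$ on $H_m$ by
\[
Zf=\sum_{j\le n}\ell_j\langle f,Gg_j\rangle_m\,Gg_j,\qquad\text{so that}\qquad
\langle Zf,f\rangle_m=\sum_{j\le n}\ell_j|\langle f,g_j\rangle_{m+1}|^2 .
\]
By \eqref{eq:ell}, we have $Z\ge0$ and $Z\ge X$. The following three quantities are thus nonnegative:
\begin{gather*}
R_1=\sum_{j\le n}\langle(Z-X)(zg_j),zg_j\rangle_m,\qquad
R_2=\sum_{j\le n}\ell_j\|(I-Q)M^*g_j\|_{m+1}^2,\\
R_3=\sum_{j\le n}\ell_j\|(I-P)Gg_j\|_m^2=\Tr\big((I-P)Z\big).
\end{gather*}

\begin{proposition}\label{prop:key}
We have $\sigma(n,m)\ge(m+1)(R_1+R_2+R_3)\ge0$. Moreover, $\Tr Z\le n+\sigma(n,m)$.
\end{proposition}

\begin{proof}
The functions $g_1,\dots,g_n$ are orthonormal in $H_{m+1}$. By Ky Fan's principle and \eqref{eq:diff}, applied to $\Omega$ and to $\bD$,
\begin{align*}
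\frac m{m+1}\big(S_n(m+1)-nt\big)&\ge\sum_{i\le n}\big(\mathcal X[g_i]-\mathcal X[zg_i]\big)\\
&=\sum_{j\le n}\ell_j-\sum_{i,j\le n}\ell_j|\langle zg_i,g_j\rangle_{m+1}|^2+R_1\\
&=\sum_{j\le n}\ell_j\big(1-\|M^*g_j\|_{m+1}^2\big)+R_1+R_2\\
&=\Tr Z+R_1+R_2 ,
\end{align*}
where the last step is \eqref{eq:dual}. The left-hand side equals $S_n(m)-nt+\sigma(n,m)/(m+1)$, which gives the bound on $\Tr Z$. To conclude, we note that
\[
\Tr Z=\Tr(PZ)+R_3\ge\Tr(PX)+R_3=S_n(m)-nt+R_3 .\qedhere
\]
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:bergman}(i)]
Keep $\Omega$ fixed and set $d(n,m)=\big(S_n^*(m)-S_n(m)\big)/m$. Writing $\lambda_{n+1}=S_{n+1}-S_n$ in \eqref{eq:disc-rec} and in the definition of $\sigma$, and subtracting, we obtain
\begin{equation}\label{eq:super}
(m+1+n)\,d(n,m)=n\,d(n+1,m)+(m+1)\,d(n,m+1)+\frac{\sigma(n,m)}m .
\end{equation}
As $\sigma\ge0$, the value $d(n,m)$ is at least a weighted average of $d(n+1,m)$ and $d(n,m+1)$, with positive weights.

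Next, $0\le T_\Omega\le I$ and \eqref{eq:traces} give $S_n(m)\le\min(ms,n)$. By \eqref{eq:disc},
\[
d(n,m)\ge-\frac{\bE|N-ms|}m\ge-\sqrt{\frac{s(1+s)}m}\qquad\text{for all }n.
\]
Also, for fixed $m$, both $S_n(m)$ and $S^*_n(m)$ tend to $ms$ as $n\to\infty$. Hence, for every $\eps>0$, only finitely many points of the lattice $\{(n,m+l)\colon n\ge1,\ l=0,1,\dots\}$ satisfy $d<-\eps$.

If $d$ took a negative value on this lattice, it would therefore have a negative minimum, attained on a finite set. But by \eqref{eq:super}, that set contains $(n+1,m+l)$ whenever it contains $(n,m+l)$. This contradiction shows that $d\ge0$.
\end{proof}

\section{Equality and stability}

Throughout this section we assume \eqref{eq:range} and write $\tau=ms=\mu_m(\Omega)$. Constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $K$ and $\Lambda$. Since $s\le\Lambda^2$ and $(1+s)^m\le e^\tau$, we have $\pi_i\gtrsim1$ for $i\le K+2$.

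\subsection{Almost optimal sets do not split}
We begin with a concentration-compactness argument in the manner of Lions \cite{Li}. Strict subadditivity is also the mechanism behind the existence theorem of \cite{NRT2}.

\begin{lemma}\label{lem:tight}
For every $\eps>0$ there are $\delta_0,R>0$, depending only on $\eps$, $K$ and $\Lambda$, with the following property. If $S_K^*-S_K\le\delta_0$, then some disc $B$ satisfies $\mu_m(B)\le R$ and $\mu_m(\Omega\setminus B)\le\eps$.
\end{lemma}

\begin{proof}
Use the metric $\varrho(z,w)=\sqrt m\operatorname{artanh}\big|\frac{z-w}{1-\bar wz}\big|$. A ball $B(z,r)$ has $\mu_m$-measure $m\sinh^2(r/\sqrt m)$, which is bounded in terms of $r$ and $\Lambda$. The kernel in \eqref{eq:traces} equals $\cosh(\varrho/\sqrt m)^{-2(m+1)}$, and so is at most $(1+\varrho^2)^{-1}$. For small $\delta_0$ we have $\lambda_1\ge S_K/K\gtrsim1$, and
\[
\lambda_1^2\le\Tr T_\Omega^2\le\tau\sup_z\mu_m(\Omega\cap B(z,r))+\frac{\tau^2}{1+r^2}\qquad(r>0).
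\]
Hence there are $r\lesssim1$ and $z_0$ with $\mu_m(\Omega\cap B(z_0,r))\gtrsim1$.

Let $L$ be a large integer. One of the annuli $\{r+iL\le\varrho(\cdot,z_0)<r+(i+1)L\}$, $0\le i<L$, meets $\Omega$ in $\mu_m$-measure at most $\tau/L$. Let $\Omega_1$ and $\Omega_2$ be the parts of $\Omega$ inside and outside this annulus, and put $T_k=T_{\Omega_k}$, $s_k=\mu(\Omega_k)$. The operator $T_1+T_2$ has the same nonzero eigenvalues as the block operator $(T_k^{1/2}T_l^{1/2})_{k,l=1,2}$. The off-diagonal part of the latter has norm at most $\Tr(T_1T_2)^{1/2}\le\tau/L$. Applying Theorem \ref{thm:bergman}(i) to $\Omega_1$ and $\Omega_2$, we find $K_1,K_2\ge0$ with $K_1+K_2=K$ and
\[
S_K\le\bE\big[\min(N_1,K_1)+\min(N_2,K_2)\big]+(K+1)\tau/L .
\]
Here $N_k$ is the variable of Section \ref{sec:disc} with $s_k$ in place of $s$.

We couple these variables through the negative multinomial law
\[
\bP(N_1=i,N_2=j)=\frac{(m)_{i+j}}{i!\,j!}\frac{s_1^is_2^j}{(1+s_1+s_2)^{m+i+j}}
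\ge\frac{(ms_1)^i(ms_2)^j\,e^{-\tau}}{i!\,j!\,(1+s)^{i+j}} .
\]
Then $N_1+N_2$ is negative binomial with parameter $s_1+s_2\le s$, so that $\bE\min(N_1+N_2,K)\le S_K^*$. The difference
\[
\min(N_1+N_2,K)-\min(N_1,K_1)-\min(N_2,K_2)
\]
is always nonnegative. It equals $1$ on the event $\{N_1=K_1+1,\,N_2=0\}$ if $K_2\ge1$, and on $\{N_1=0,\,N_2=1\}$ if $K_2=0$. Recall that $ms_1\gtrsim1$. If $ms_2\ge\eps/2$, both events have probability at least some $c(\eps,K,\Lambda)>0$, and we get $c\le\delta_0+(K+1)\tau/L$. This is false for suitable $L$ and $\delta_0$. So $ms_2<\eps/2$, and $B=B(z_0,r+L^2)$ works, provided also $\tau/L\le\eps/2$.
\end{proof}

\subsection{Rigidity at a single weight}

\begin{proposition}\label{prop:rigid}
Suppose that $\sigma(K,m)\le\eta^2$ and that $S_n^*(m)-S_n(m)\le\eta^2$ for $n=K,K+1,K+2$, where $\eta\ge0$. Then there is a disc $B$ with $\mu(B)=s$ and $\mu_m(\Omega\sd B)\lesssim\eta$.
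\end{proposition}

\begin{proof}
As $\mu_m(\Omega\sd B)\le2\Lambda$ for every such disc, we may assume that $\eta$ is small in terms of $K$ and $\Lambda$. We use the notation of Proposition \ref{prop:key} with $n=K$, and let $P'$ project onto $\operatorname{span}(f_1,\dots,f_{K+1})$.

The hypothesis and the inequalities $S_n\le S_n^*$ give $\lambda_K\ge\lambda_K^*-\eta^2$, and $|\lambda_n-\lambda_n^*|\le\eta^2$ for $n=K+1,K+2$. By \eqref{eq:disc} and \eqref{eq:ell},
\begin{equation}\label{eq:gaps}
t\gtrsim1,\qquad t-\lambda_{K+2}\gtrsim1,\qquad\ell_1\ge\dots\ge\ell_K\gtrsim1 .
\end{equation}

We rescale by $\kappa=\sqrt{m+1}$, setting $\zeta=\kappa z$ and $Y=\kappa M$. In both $H_m$ and $H_{m+1}$, the squared norm of $\zeta^j$ lies between $1/(j+1)$ and $j!$. So, for polynomials in $\zeta$ of bounded degree, both norms are comparable to the size of the coefficients. For $g\in W$, we write $\|g\|=\|g\|_{m+1}$.

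\smallskip
\emph{Step 1: localisation.} By Lemma \ref{lem:tight} and M\"obius invariance, we may assume that $\mu_m(\Omega\setminus B_0)\le t/4$, where $B_0$ is a disc centred at $0$ with $\mu_m(B_0)\lesssim1$. This normalisation is made before $W$ is constructed. The operator $T_{B_0}$ is diagonal, with decreasing eigenvalues and bounded trace. Hence there is $J\lesssim1$ such that $T\le\Pi+\frac t2I$, where $\Pi$ projects onto the polynomials of degree at most $J$. It follows that
\begin{equation}\label{eq:loc}
\|f\|_m\lesssim\|\Pi f\|_m\qquad\text{whenever }\mathcal X[f]\ge0 .
\end{equation}
This applies to the range of $P'$ and to $W$. In particular,
\begin{equation}\label{eq:frame}
\|g\|\le\|g\|_m\lesssim\max_{j\le J}|\langle g,\zeta^j\rangle_{m+1}|\lesssim\|g\|\qquad(g\in W).
\end{equation}
Since $\|g\|^2=\langle Gg,g\rangle_m$, we also have $\|Gg\|_m\gtrsim\|g\|$ on $W$.

\smallskip
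\emph{Step 2: the three remainders.} By Proposition \ref{prop:key}, $R_1+R_2+R_3\le\eta^2/\kappa^2$ and $\|Z\|\lesssim1$. The bounds on $R_2$ and $R_3$, together with \eqref{eq:gaps}, give
\begin{equation}\label{eq:AB}
\|(I-Q)Y^*g\|_{m+1}\lesssim\eta\|g\|,\qquad\|(I-P)Gg\|_m\lesssim\eta\|g\|\qquad(g\in W).
\end{equation}
Thus $PG\colon W\to V$ is bounded below, and is onto because both spaces have dimension $K$. Therefore
\begin{equation}\label{eq:VW}
\text{every unit vector of $V$ has the form $Gg+O(\eta)$, with $g\in W$, $\|g\|\lesssim1$.}
\end{equation}

Since $Z-X$ is positive and has norm $\lesssim1$, the bound on $R_1$ gives $\|(Z-X)(\zeta g_j)\|_m\lesssim\eta$ for $j\le K$. Moreover, $\|(I-P)Z\|\le(R_3\|Z\|)^{1/2}\lesssim\eta/\kappa$ and $\|\zeta g_j\|_m\le\kappa\|g_j\|_m\lesssim\kappa$. Hence $\|(I-P)X(\zeta g_j)\|_m\lesssim\eta$. On the range of $I-P'$ we have $|X|\ge t-\lambda_{K+2}\gtrsim1$, and so
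\begin{equation}\label{eq:C}
\|(I-P')(\zeta g)\|_m\lesssim\eta\|g\|,\qquad\|P'(\zeta g)\|_m\lesssim\|g\|\qquad(g\in W).
\end{equation}
The second bound follows from the first, from \eqref{eq:loc} with $f=P'(\zeta g)$, and from $\|\Pi(\zeta g)\|_m\lesssim\|g\|$.

\smallskip
\emph{Step 3: the compression of $Y$.} Let $C=QY|_W$. By \eqref{eq:AB}, $\|QY(I-Q)\|\lesssim\eta$. Thus, for bounded $j$,
\begin{equation}\label{eq:shift}
Q\zeta^{j+1}=CQ\zeta^j+O(\eta).
\end{equation}
By \eqref{eq:frame} and duality, every unit vector of $W$ is a combination of $Q\zeta^0,\dots,Q\zeta^J$ with bounded coefficients. Hence \eqref{eq:shift} gives $\|C\|\lesssim1$. From \eqref{eq:dual} and $\|Gg\|_m\gtrsim\|g\|$ we also get $\|C\|\le(1-c)\kappa$, with $c\gtrsim1$.

Let $p(\zeta)=\zeta^K+p_1\zeta^{K-1}+\cdots$ be the characteristic polynomial of $C$; its coefficients are bounded. By \eqref{eq:shift} and the Cayley--Hamilton theorem,
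\begin{equation}\label{eq:CH}
Q(p\,h)=O(\eta)
\end{equation}
for every polynomial $h$ of bounded degree with bounded coefficients. Dividing each $\zeta^j$, $j\le J$, by $p$, we deduce from \eqref{eq:frame} that
\[
\|g\|\lesssim\max_{j<K}|\langle g,\zeta^j\rangle_{m+1}|+\eta\|g\|\qquad(g\in W).
\]
So the $K\times K$ matrix $(\langle g_i,\zeta^j\rangle_{m+1})_{1\le i\le K,\,0\le j<K}$ has a bounded inverse. Equivalently,
\begin{equation}\label{eq:inj}
\|r\|_{m+1}\lesssim\|Qr\|_{m+1}\qquad\text{for every polynomial $r$ of degree less than $K$.}
\end{equation}

\smallskip
\emph{Step 4: $p$ is almost a $K$-th power.} Choose $a,b\in\bC$ with $|a|^2+|b|^2=1$ such that $q=(a+b\zeta)p$ is orthogonal to $f_{K+1}$ in $H_m$. For $g\in W$, \eqref{eq:CH} gives
\[
\langle Gg,q\rangle_m=\langle g,Qq\rangle_{m+1}=O(\eta\|g\|).
\]
By \eqref{eq:VW}, it follows that $P'q=Pq=O(\eta)$. Let primes on polynomials now denote derivatives in $\zeta$. Then \eqref{eq:deriv} and \eqref{eq:C} yield
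\[
\langle g,q'\rangle_{m+1}=\langle\zeta g,q\rangle_m
=\langle(I-P')(\zeta g),q\rangle_m+\langle P'(\zeta g),P'q\rangle_m=O(\eta\|g\|),
\]
that is, $Qq'=O(\eta)$. Now $q'=(K+1)bp+r$, where $r=(a+b\zeta)p'-Kbp$ has degree less than $K$. By \eqref{eq:CH} and \eqref{eq:inj}, the coefficients of $r$ are $O(\eta)$.

Put $w=-p_1/K=(\Tr C)/K$. The coefficient of $\zeta^{K-1}$ in $r$ is $K(a+bw)$. Hence $a+bw=O(\eta)$, and as $|w|\lesssim1$ this forces $|b|\gtrsim1$. Therefore $(\zeta-w)p'-Kp=O(\eta)$. Expanding $p$ in powers of $\zeta-w$, we conclude that $p=(\zeta-w)^K+O(\eta)$. Since $p(C)=0$,
\begin{equation}\label{eq:nil}
(C-w)^K=O(\eta).
\end{equation}

\smallskip
\emph{Step 5: the eigenspace.} Let $z_0=w/\kappa$, so that $|z_0|\le1-c$. Let $B$ be the disc with centre $z_0$ and $\mu(B)=s$. Denote by $A$ multiplication by $\zeta-w$ on $H_m$, and put $\mathcal N_j=\ker(A^*)^j$. Then $\mathcal N_0=\{0\}$, and $\mathcal N_K$ is the range of $P_B$. By \eqref{eq:below}, $A^*$ has a right inverse of norm $\lesssim1$. Consequently,
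\[
\dist(h,\mathcal N_{j+1})\lesssim\dist(A^*h,\mathcal N_j)\qquad(h\in H_m).
\]
Given $g\in W$ with $\|g\|\lesssim1$, set $h_i=G\big((C-w)^*\big)^ig$. Since $A^*G=G(Y-w)^*$, \eqref{eq:AB} gives $A^*h_i=h_{i+1}+O(\eta)$ for $i<K$, and $h_K=O(\eta)$ by \eqref{eq:nil}. Applying the last display $K$ times, we obtain $\dist(Gg,\mathcal N_K)\lesssim\eta$. In view of \eqref{eq:VW},
\[
\|P-P_B\|_{\HS}^2=2\|(I-P_B)P\|_{\HS}^2\lesssim\eta^2 .
\]

\smallskip
\emph{Step 6: the set.} The operator $X$ commutes with $P$, has norm at most $1$, and is nonnegative on $V$ and nonpositive on $V^\perp$. Hence
\begin{align*}
\Tr\big((P-P_B)T\big)=\Tr\big((P-P_B)X\big)&\le\Tr\big(P(I-P_B)\big)+\Tr\big((I-P)P_B\big)\\
&=\|P-P_B\|_{\HS}^2 ,
\end{align*}
and so
\[
\Tr\big(P_B(T_B-T_\Omega)\big)=S_K^*-S_K+\Tr\big((P-P_B)T\big)\lesssim\eta^2 .
\]
On the other hand, let $\eps=\mu_m(B\setminus\Omega)=\mu_m(\Omega\setminus B)$. By \eqref{eq:Uprime}, $U$ is decreasing and $-U'\gtrsim1$ on $[\tau/2,\tau]$. Moving $z_0$ to the origin and using \eqref{eq:U}, we get
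\begin{equation}\label{eq:bath}
\Tr\big(P_B(T_B-T_\Omega)\big)\ge\int_{\tau-\eps}^\tau\big(U(v)-U(\tau)\big)\,dv\gtrsim\eps^2 .
\end{equation}
Thus $\eps\lesssim\eta$.
\end{proof}

\subsection{Choice of the weight}

\begin{proof}[Proof of Theorem \ref{thm:bergman}(ii)]
Here $P$ is again an arbitrary projection of rank $K$. Let $\delta=S_K^*(m)-\Tr(PT_\Omega)$, so that $0\le d(K,m)\le\delta/m$. Put $L=\lceil m\rceil$. We consider the weights $m'=m+l$ with integer $0\le l\le3L$, all of which are comparable to $m$ and to $L$.

All terms in \eqref{eq:super} are nonnegative. For $n\le K+2$, it therefore implies
\[
d(n,m')\ge\Big(1+\frac n{m'+1}\Big)^{-1}d(n,m'+1)+\frac cL\Big(d(n+1,m')+\frac{\sigma(n,m')}m\Big),\qquad c\gtrsim1 .
\]
A product of at most $3L$ factors $(1+\frac n{m'+1})^{-1}$ is at least $e^{-3n}$. By iteration, $d(n,m'')\lesssim d(n,m')$ for any two of our weights with $m'\le m''$, and
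\begin{equation}\label{eq:avg}
\frac1L\sum_{l=0}^{L-1}\Big(d(n+1,m'+l)+\frac{\sigma(n,m'+l)}m\Big)\lesssim d(n,m')\qquad(m'\le m+2L).
\end{equation}
These two facts give $d(n+1,m'+L)\lesssim d(n,m')$. Hence $d(n,m')\lesssim\delta/m$ for $n=K,K+1,K+2$ and all our weights $m'\ge m+2L$. By \eqref{eq:avg}, one of these weights also satisfies $\sigma(K,m')\lesssim\delta$.

At that weight, \eqref{eq:range} holds with a larger constant depending only on $\Lambda$, and Proposition \ref{prop:rigid} applies with $\eta^2\lesssim\delta$. We obtain a disc $B$ with $\mu(B)=s$ and $\mu_m(\Omega\sd B)\lesssim\sqrt\delta$.

It remains to estimate $P-P_B$ in $H_m$. The gap between the $K$-th and $(K+1)$-th eigenvalues of $T_B$ is $\pi_K$, and $\Tr(P_B(T_\Omega-T_B))\le0$ by part (i). Therefore
\begin{align*}
\frac{\pi_K}2\|P-P_B\|_{\HS}^2&\le\Tr\big((P_B-P)T_B\big)=\delta+\Tr\big(P(T_\Omega-T_B)\big)\\
&\le\delta+\Tr\big((P-P_B)(T_\Omega-T_B)\big)\le\delta+\|P-P_B\|_{\HS}\,\mu_m(\Omega\sd B).
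\end{align*}
This gives $\|P-P_B\|_{\HS}^2\lesssim\delta$, and the proof is complete.
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent $2$ on $\mu_m(\Omega\sd B)$ is optimal. Take $\Omega_\eps=D_{s-\eps}\cup(D_{s+\eps}\setminus D_s)$. Testing with $P_{D_s}$ and using \eqref{eq:U}, we see that its deficit is $O(\eps^2)$ as $\eps\to0$. If $B$ is any disc of measure $s$, then $B\cap(-B)\subset D_s$, and $\Omega_\eps=-\Omega_\eps$. Hence
\[
\mu(B\sd D_s)\le\mu(B\sd(-B))\le2\mu(\Omega_\eps\sd B),
\]
and consequently $2\eps=\mu(\Omega_\eps\sd D_s)\le3\mu(\Omega_\eps\sd B)$.
\end{remark}

\section{The Fock space and related problems}

\subsection{The Euclidean limit}
Let $\mathcal F$ be the space of entire functions in $L^2(\bC,e^{-\pi|\zeta|^2}dA)$. For $E\subset\bC$ of finite area, let $S_K^{\mathcal F}(E)$ be the sum of the first $K$ eigenvalues of the form $\int_E|f|^2e^{-\pi|\zeta|^2}dA$ on $\mathcal F$. Without the last term, the following inequality is due to Abreu \cite{Ab1}. For $K=1$, the full statement is in \cite{GGRT}.

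\begin{theorem}\label{thm:fock}
Let $K\ge1$ and $\tau>0$. There is $c(K,\tau)>0$ such that, whenever $|E|=\tau$,
\[
S_K^{\mathcal F}(E)\le S_K^{\mathcal F}(E^*)-c(K,\tau)\inf_B|E\sd B|^2 .
\]
Here $E^*$ is a Euclidean disc of area $\tau$, and $B$ ranges over all such discs. In particular, discs are the only maximisers, up to null sets.
\end{theorem}

\begin{proof}
The map $\Psi_m(\zeta)=\sqrt\pi\,\zeta/\sqrt{m+\pi|\zeta|^2}$ carries Lebesgue measure on $\bC$ to $\mu_m$. So $\Omega_m=\Psi_m(E)$ satisfies \eqref{eq:range} for $m\ge1$, with $\Lambda$ depending only on $\tau$. At $z=\Psi_m(\zeta)$, the function $e_j(z)(1-|z|^2)^{(m+1)/2}$ is bounded by $1$ and tends to $(\pi^j/j!)^{1/2}\zeta^je^{-\pi|\zeta|^2/2}$ as $m\to\infty$. By dominated convergence, the matrix entries of $T_{\Omega_m,m}$ in the basis of normalised monomials tend to those of the Fock operator of $E$.

Testing on polynomials in Ky Fan's principle, we get $S_K^{\mathcal F}(E)\le\liminf S_K(m)$, where $S_K(m)$ refers to $\Omega_m$. Similarly, the diagonal entries show that $S_K^*(m)\to S_K^{\mathcal F}(E^*)$. Theorem \ref{thm:bergman}(ii) now gives discs $B_m\subset\bD$, with $\mu_m(B_m)=\tau$, such that
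\[
\limsup_{m\to\infty}|E\sd\Psi_m^{-1}(B_m)|^2\le C(K,\tau)\big(S_K^{\mathcal F}(E^*)-S_K^{\mathcal F}(E)\big).
\]
With $\varrho$ as in Lemma \ref{lem:tight}, we have $\varrho(\Psi_m\zeta,\Psi_m\zeta')\to\sqrt\pi|\zeta-\zeta'|$ locally uniformly, and the $\varrho$-radius of $B_m$ tends to $\sqrt\tau$. Along a subsequence, therefore, the sets $\Psi_m^{-1}(B_m)$ either converge in measure to a Euclidean disc of area $\tau$, or leave every compact set. In the second case $|E\sd\Psi_m^{-1}(B_m)|\to2\tau$. In both cases the left-hand side is at least $\inf_B|E\sd B|^2$. Finally, the infimum is attained whenever it is less than $2\tau$, which gives the uniqueness assertion.
\end{proof}

\subsection{Schatten norms}
Having all values of $K$ at our disposal, we can compare other spectral functionals. The Euclidean counterparts are in \cite{NR} for $p=2$ and, without a remainder, in \cite{NRT1,Ab1}.

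\begin{corollary}
Assume \eqref{eq:range}, with $\mu(\Omega)=s$, and let $p>0$, $p\ne1$. Then
\[
\frac{\Tr T_{D_s}^p-\Tr T_\Omega^p}{p-1}\ge c(p,\Lambda)\inf_B\mu_m(\Omega\sd B)^2,
\]
where $c(p,\Lambda)>0$, the infimum is over discs with $\mu(B)=s$, and the left-hand side may be $+\infty$ if $p<1$.
\end{corollary}

\begin{proof}
For $a>0$, we have $\Tr(T_\Omega-a)_+=\max_{n\ge0}(S_n-na)$. Hence
\[
\gamma(a):=\Tr(T_{D_s}-a)_+-\Tr(T_\Omega-a)_+\ge0 .
\]
If $\lambda_2^*+\pi_1/4\le a\le\lambda_1^*-\pi_1/4$, treating $n=1$ and $n\ne1$ separately gives $\gamma(a)\ge\min(\lambda_1^*-\lambda_1,\pi_1/4)$. By Theorem \ref{thm:bergman}(ii), this is at least $c(\Lambda)\inf_B\mu_m(\Omega\sd B)^2$.

For $p>1$ we write $x^p=p(p-1)\int_0^\infty(x-a)_+a^{p-2}da$, and for $p<1$ we write $x^p=p(1-p)\int_0^\infty\min(x,a)\,a^{p-2}da$. The two operators have the same trace, and $\Tr T_{D_s}^p<\infty$. So in both cases the left-hand side in the statement equals $p\int_0^\infty\gamma(a)a^{p-2}da$, and the result follows.
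\end{proof}

\subsection{Weights and mixed states}
For $0\le\varphi\in L^1(\mu)$, define $T_\varphi$ by replacing $1_\Omega$ with $\varphi$, and let $\varphi^*$ be the radial decreasing rearrangement of $\varphi$ with respect to $\mu$. For a positive trace class operator $\rho=\sum_{n\ge1}p_n\langle\cdot,h_n\rangle_mh_n$, with $(h_n)$ an orthonormal sequence and $p_1\ge p_2\ge\cdots$, put
\[
u_\rho=(1-|z|^2)^{m+1}\sum_np_n|h_n|^2,\qquad u_\rho^\downarrow=(1-|z|^2)^{m+1}\sum_np_n|e_{n-1}|^2 .
\]

\begin{corollary}
Let $m>0$.
\begin{enumerate}
\item[(a)] For every $K$, the sum of the first $K$ eigenvalues of $T_\varphi$ is at most that of $T_{\varphi^*}$.
\item[(b)] For every continuous convex $\Phi\colon[0,\infty)\to\bR$ with $\Phi(0)=0$,
\[
\int_\bD\Phi(u_\rho)\,d\mu\le\int_\bD\Phi(u_\rho^\downarrow)\,d\mu ,
\]
where the integrals may be $-\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
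For (a), write $T_\varphi=\int_0^\infty T_{\{\varphi>a\}}\,da$ and apply Theorem \ref{thm:bergman}(i) to each level set. The same projection, onto the polynomials of degree less than $K$, is optimal for all centred discs, and the claim follows.

For (b), let $\Omega=\{u_\rho>a\}$ with $a>0$, and let $s=\mu(\Omega)$. Summation by parts gives
\[
\int_\Omega u_\rho\,d\mu_m\le\sum_n(p_n-p_{n+1})S_n^*=\int_{D_s}u_\rho^\downarrow\,d\mu_m .
\]
Hence $\int(u_\rho-a)_+d\mu\le\int(u_\rho^\downarrow-a)_+d\mu$, and the two functions have the same integral. If $\Phi'(0^+)$ is finite, we conclude by integrating in $a$ against the measure $\Phi''$. In general, we apply this to $\max(\Phi(v),-kv)$ and let $k\to\infty$.
\end{proof}

For $\rho$ of rank one, part (b) is Kulikov's inequality \cite{Ku} for $H_m$. In general, it is the hyperbolic counterpart of the theorems with prescribed spectrum due to De Palma \cite{DeP} in the plane and to Abreu \cite{Ab2} on the sphere.

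\end{document}
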